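\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rD}{\mathsf{D}}
\newcommand{\rE}{\mathsf{E}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Tournament matrices with large determinants]{Tournament matrices with large determinants \\ and completions of conference matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a tournament matrix of order $4t+1$ has absolute determinant at most $(4t-1)t^{2t}$, and that this value occurs precisely when a skew-symmetric EW matrix of order $4t+2$ exists.
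Thus one coefficient can replace the characteristic polynomial in a theorem of Greaves and Suda.
We obtain a sharp analogue for orders $4t+2$ with $t\geqslant 40$.
We also prove that the spectrum recognises skew-symmetric conference matrices with up to seven rows and columns deleted, and that seven is best possible.
\end{abstract}

\maketitle

\section{Introduction}

We write $I$, $J$, and $O$ for the identity, all-ones, and zero matrices, with a subscript for the order where needed, and $\one$ for the all-ones vector.
For a square matrix $M$, put $\chi_M(x)=\det(xI-M)$.

In this paper a \textbf{Seidel matrix} is a matrix $S=-S^\top$ whose off-diagonal entries are $\pm1$.
Let $S$ be a Seidel matrix of order $n$.
If $S^2=-(n-1)I$, then $S$ is a \textbf{conference matrix} and $I+S$ is a \textbf{skew-symmetric Hadamard matrix}.
For $n\equiv2\pmod4$, Ehlich~\cite{Ehlich} and Wojtas~\cite{Wojtas} bounded the determinant of a $\{\pm1\}$-matrix of order $n$ by $2(n-1)(n-2)^{(n-2)/2}$.
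The matrix $I+S$ attains their bound if
\[
	(I+S)(I+S)^\top=(n-2)I+2\diag(J_{n/2},J_{n/2}),
\]
and it is then called a \textbf{skew-symmetric EW matrix}.

A $\{0,1\}$-matrix $A$ satisfying $A+A^\top=J-I$ is a \textbf{tournament matrix}.
To it we attach the Seidel matrix
\[
	S_A=\begin{pmatrix}0&\one^\top\\-\one&J-I-2A\end{pmatrix}.
\]
Matrices that are conjugate by a signed permutation matrix are \textbf{switching equivalent}, and every Seidel matrix is switching equivalent to some $S_A$.
By Reid and Brown~\cite{RB}, if $A$ has order $4t+3$, then $S_A$ is a conference matrix exactly when $A$ is \textbf{doubly regular}, that is, $AA^\top=(t+1)I+tJ$.
By Ryser's inequality~\cite{Ryser}, doubly regular tournament matrices have the largest absolute determinant among tournament matrices of their order.

Now put
\[
	p_t(x)=\left(x^3-(2t-1)x^2-t(4t-1)\right)\left(x^2+x+t\right)^{2t-1}.
\]
Settling a conjecture of Armario~\cite{Armario}, Greaves and Suda~\cite[Theorem 1.1]{GS} proved that a skew-symmetric EW matrix of order $4t+2$ exists if and only if $\chi_A=p_t$ for some tournament matrix $A$.
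We show that $|p_t|$ bounds $|\chi_A|$ on a whole interval for every $A$, and that agreement at a single point is enough for their conclusion.

\begin{theorem}\label{thm:main}
Let $A$ be a tournament matrix of order $4t+1$, where $t\geqslant1$.
Let $x$ be a real number such that $x=0$ or $8x^2+14x+7\leqslant4t$.
Then $|\chi_A(x)|\leqslant|p_t(x)|$, and the following are equivalent:
\begin{enumerate}[(i)]
	\item $|\chi_A(x)|=|p_t(x)|$ for this one value of $x$;
	\item $\chi_A=p_t$;
	\item $I+S_A$ is switching equivalent to a skew-symmetric EW matrix.
\end{enumerate}
In particular
\[
	|\det A|\leqslant(4t-1)t^{2t},
\]
and some $A$ attains this bound if and only if a skew-symmetric EW matrix of order $4t+2$ exists.
\end{theorem}

Two points of the interval correspond to known results.
The case $x=-1$ is the Ehlich--Wojtas bound, and the case $x=-1/2$ is the bound $\det S\leqslant(2n-3)(n-3)^{(n-2)/2}$ of Armario and Frau~\cite{AF}.
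At these two points $\chi_A(x)$ is a function of the spectrum of $S_A$.
Elsewhere, and in particular for $\det A$, there is a further factor that depends on the bordering row (Lemma~\ref{lem:formula}).

Nozaki and Suda~\cite{NS} characterised vertex-deleted doubly regular tournaments by spectral data.
For large orders the determinant again suffices.

\begin{theorem}\label{thm:even}
Let $A$ be a tournament matrix of order $4t+2$, where $t\geqslant40$.
Then
\[
	|\det A|\leqslant t(t+1)^{2t},
\]
with equality if and only if $A$ is a principal submatrix of a doubly regular tournament matrix of order $4t+3$.
\end{theorem}

The Paley tournaments show that this is the exact maximum for infinitely many orders.

Greaves and Suda~\cite[Theorem 4.1]{GS} also proved that, for $k\leqslant3$, a Seidel matrix cospectral with a principal submatrix of order $n-k$ of a conference matrix of order $n$ extends to a conference matrix of order $n$.
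The subsequent completion results known to us, such as those for symmetric matrices in \cite{BCSZ,HP}, stay within $k\leqslant3$.
We prove the statement for all $k\leqslant7$ and all $n$, under a weaker hypothesis (Theorem~\ref{thm:complete}), and we show that it fails for $k=8$ (Theorem~\ref{thm:eight}).

Several questions are left open.
We do not know whether there are infinitely many skew-symmetric EW matrices, although the determinant bound of Theorem~\ref{thm:main} has the right order of magnitude infinitely often (Remark~\ref{rem:lower}).
We have not proved Theorem~\ref{thm:even} for $t<40$, we have no sharp bound for tournament matrices of order $4t$, and we do not treat symmetric conference matrices.

Section~\ref{sec:tools} collects three preliminary lemmas.
Theorems~\ref{thm:main} and~\ref{thm:even} are proved in Section~\ref{sec:det}, and Section~\ref{sec:sub} deals with completions.

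\section{Basic tools}\label{sec:tools}

For a square matrix $G$, let $G'$ denote the matrix left after removing the first row and column.
The determinant of an empty matrix is $1$.

\subsection{Seidel matrices}

We start with a familiar congruence.

\begin{lemma}\label{lem:parity}
Let $S$ be a Seidel matrix of order $n$ whose $i$th row has $\pi_i$ entries equal to $-1$.
Then $(I-S^2)_{ij}\equiv n+2(\pi_i+\pi_j)\pmod4$.
\end{lemma}
\begin{proof}
We have $I-S^2=(I+S)(I+S)^\top$, and the number of places where rows $i$ and $j$ of $I+S$ differ has the parity of $\pi_i+\pi_j$.
\end{proof}

If $n$ is even then $\det S\equiv\det(J-I)\equiv1\pmod2$.
Hence, for real $y$, the matrix $y^2I-S^2$ is positive definite whenever $y\neq0$ or $n$ is even.

\begin{lemma}\label{lem:formula}
Let $A$ be a tournament matrix of order $n-1$ and let $x$ be real.
Put $y=2x+1$ and $c=y(y+1)$, and suppose that $G=y^2I-S_A^2$ is positive definite.
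Then $s=1/(G^{-1})_{11}$ satisfies $y^2\leqslant s\leqslant y^2+n-1$, and
\[
	4^{n-1}\chi_A(x)^2=(1-c/s)^2\det G=\varphi(s)\det G',
\]
where
\begin{equation}\label{eq:phi}
	\varphi(s)=\frac{(s-c)^2}{s}=1+\frac{(s-y^2)(s-(y+1)^2)}{s}.
\end{equation}
\end{lemma}
\begin{proof}
The number $s=\det G/\det G'$ lies between the least eigenvalue of $G$ and $G_{11}$, which gives the bounds.
Let $B=yI+S_A$ and $\sigma=\one^\top\operatorname{adj}(B')\one$.
Then $\det B=y\det B'+\sigma$, so
\[
	2^{n-1}\chi_A(x)=\det(B'-J)=\det B'-\sigma=(y+1)\det B'-\det B.
\]
We have $B^{-1}=yG^{-1}-S_AG^{-1}$, and $S_AG^{-1}$ is skew-symmetric.
Thus $\det B'/\det B=(B^{-1})_{11}=y/s$.
The formula follows because $G=BB^\top$.
\end{proof}

For $x=0$ we have $G=I-S_A^2$ and $1\leqslant s\leqslant n$.
If $s<2$ then $\varphi(s)\leqslant1$, and Hadamard's inequality gives $\det G'\leqslant n^{n-1}$.
Therefore
\begin{equation}\label{eq:det}
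\begin{aligned}
	2^{n-1}|\det A|&=(1-2/s)\sqrt{\det G}&&\text{if }s\geqslant2,\\
	2^{n-1}|\det A|&\leqslant n^{(n-1)/2}&&\text{if }s<2.
\end{aligned}
\end{equation}

\subsection{Positive definite matrices}

Fischer's inequality states that the determinant of a positive definite $2\times2$ block matrix is at most the product of the determinants of its diagonal blocks, with equality only if the other two blocks vanish.
The next lemma is the inductive argument of Ehlich and Wojtas.
We include it because we need its intermediate step.

\begin{lemma}[cf.~\cite{Ehlich,Wojtas}]\label{lem:EW}
Let $\theta>0$ and let $G$ be positive definite of order $a$, with $|G_{ij}|\geqslant2$ for $i\neq j$ and $G_{ii}=\theta+2$ for $i\geqslant2$.
\begin{enumerate}[(i)]
	\item If $G_{11}=2$ then $\det G\leqslant2\theta^{a-1}$.
	\item If $G_{11}=\theta+2$ then $\det G\leqslant\theta^{a-1}(\theta+2a)$.
\end{enumerate}
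In each case equality holds if and only if conjugation by a diagonal sign matrix makes all off-diagonal entries equal to $2$.
\end{lemma}
\begin{proof}
In (i), the Schur complement of $G_{11}$ has entries $G_{ij}-G_{1i}G_{1j}/2$, so its diagonal entries are at most $\theta$.
Hadamard's inequality and its equality case give the claim.

In (ii), write $\det G=\theta\det G'+\det\widetilde G$, where $\widetilde G$ is $G$ with the corner entry changed to $2$.
If $\det\widetilde G>0$ then $\widetilde G$ is positive definite, since $G'$ is.
Now use (i) and induction on $a$.
\end{proof}

\section{Proof of the determinant bounds}\label{sec:det}

\subsection{Order $4t+1$}

Let $n=4t+2\geqslant6$ and suppose that $8x^2+14x+7\leqslant4t$.
With $y$ and $c$ as in Lemma~\ref{lem:formula}, put $\theta=y^2+n-3$.
The hypothesis on $x$ says that $\theta-3c\geqslant1$.
As $\theta\geqslant3$, it follows that $\theta>c$ and $\theta>2c$.
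Also $\theta>(y+1)^2$, that is, $n-3>2y+1$.
This is clear for $y<1$, and for $y\geqslant1$ we have $2y+1\leqslant2y^2+3y\leqslant n-4$.

Put $\gamma=\theta+n$ and $\delta=2c/(\theta-c)$.
Expanding gives
\[
	\theta=4(x^2+x+t),\qquad(\theta-c)(\gamma+\delta)=-8\left(x^3-(2t-1)x^2-t(4t-1)\right),
\]
and hence
\begin{equation}\label{eq:pt}
	\theta^{n-4}(\theta-c)^2(\gamma+\delta)^2=4^{n-1}p_t(x)^2.
\end{equation}

Our first task is to find the best sizes for two diagonal blocks.

\begin{lemma}\label{lem:balance}
Let $a\in\{1,\dots,n\}$, $\alpha=\theta+2a$, and $\beta=\theta+2(n-a)$.
Then $\beta(\alpha+\delta)^2\leqslant\alpha(\gamma+\delta)^2$, with equality if and only if $a=n/2$.
\end{lemma}
\begin{proof}
Let $u=2a-n$, an even integer.
Then $\alpha=\gamma+u$, $\beta=\gamma-u$, and
\[
	\alpha(\gamma+\delta)^2-\beta(\alpha+\delta)^2=u^2(\alpha+2\delta)+2u\delta(\gamma+\delta).
\]
Since $c\geqslant-1/4$, we have $\delta>-1/6$.
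Suppose that $u\neq0$.
Then $|u|(\alpha+2\delta)\geqslant2(\gamma+2\delta-2)$.
This is clear for $u>0$, and for $u<0$ the two factors on the left are at least $2$ and have sum $\gamma+2\delta$.
So it suffices to prove that
\[
	\gamma+2\delta-2>|\delta|(\gamma+\delta).
\]
For $\delta<0$ this follows from $\gamma\geqslant9$.
For $\delta\geqslant0$, the difference of the two sides is $\gamma(1-\delta)-2+\delta(2-\delta)$.
It is positive, because $1-\delta\geqslant1/(\theta-c)$ and $\gamma-2(\theta-c)=y^2+2y+3>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $8x^2+14x+7\leqslant4t$.
The matrix $G=y^2I-S_A^2$ has diagonal entries $\theta+2$.
Divide the indices into two classes according to the parity of $\pi_i$.
By Lemma~\ref{lem:parity}, an off-diagonal entry of $G$ is $2$ modulo $4$ within a class, and $0$ modulo $4$ between the classes.
Let $a$ be the size of the class of the first index, and define $\alpha$ and $\beta$ as in Lemma~\ref{lem:balance}.

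Put $\Delta=\det G'$ and $Y=\det G-\theta\Delta$.
Then $Y$ is the determinant of $G$ with its corner entry changed to $2$, and that matrix is positive definite if $Y>0$.
Fischer's inequality and Lemma~\ref{lem:EW} yield
\[
	\Delta\leqslant\Delta_0:=\theta^{n-3}(\alpha-2)\beta,\qquad Y\leqslant Y_0:=2\theta^{n-2}\beta.
\]
Let $\mu=\max\{y^2,(y+1)^2\}$, so that $|c|\leqslant\mu<\theta$.
By \eqref{eq:phi}, we have $\varphi(s)\leqslant1=\varphi(\mu)$ if $s\leqslant\mu$, and $\varphi$ is strictly increasing on $[\mu,\infty)$.
As $s=\theta+Y/\Delta$, Lemma~\ref{lem:formula} gives
\[
	4^{n-1}\chi_A(x)^2\leqslant\Delta\,\varphi(\theta+Y_0/\Delta)=\frac{((\theta-c)\Delta+Y_0)^2}{\theta\Delta+Y_0},
\]
with equality only if $Y=Y_0$.
The derivative of the right-hand side with respect to $\Delta$ has the sign of $\theta(\theta-c)\Delta+(\theta-2c)Y_0$, which is positive.
Replacing $\Delta$ by $\Delta_0$, and then using Lemma~\ref{lem:balance} and \eqref{eq:pt}, we obtain
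\[
	4^{n-1}\chi_A(x)^2\leqslant\theta^{n-4}(\theta-c)^2\,\frac{\beta(\alpha+\delta)^2}{\alpha}\leqslant4^{n-1}p_t(x)^2.
\]

If (i) holds then $a=n/2$ and $Y=Y_0$.
By the equality cases of Fischer's inequality and Lemma~\ref{lem:EW}, the matrix $G$ is switching equivalent to $\theta I+2\diag(J_{n/2},J_{n/2})$, which is (iii).
If (iii) holds then every estimate above is an equality, for every $x$ in the interval.
The monic polynomials $\chi_A$ and $p_t$ then have the same square, which gives (ii).
Trivially (ii) implies (i).

The interval contains $0$ for $t\geqslant2$, so only the case $t=1$, $x=0$ remains.
Suppose that $|\det A|\geqslant3=|p_1(0)|$.
Since $96^2>6^5$, \eqref{eq:det} forces $2\leqslant s\leqslant6$.
Lemma~\ref{lem:formula} at $x=-1$ gives $\det(I-S_A^2)=4^5\chi_A(-1)^2$, so $3\leqslant\frac23|\chi_A(-1)|$.
The integer $|\chi_A(-1)|$ is therefore at least $5=|p_1(-1)|$.
By the case $x=-1$, both (ii) and (iii) hold, and $\det A=3$.
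\end{proof}

\begin{remark}\label{rem:lower}
If a conference matrix $C$ of order $m=4t$ exists, then some tournament matrix of order $4t+1$ has absolute determinant at least $(1/\pi-o(1))(4t-1)t^{2t}$.

Indeed, averaging over $v\in\{\pm1\}^m$ and letting $u$ be the sign vector of $Cv$, we find $u,v$ with $u^\top Cv\geqslant(\sqrt{2/\pi}-o(1))m^{3/2}$.
Border $C$ by $X=(u\ v)$ and a Seidel matrix $K$ of order $2$ to get a Seidel matrix $S$.
Then
\begin{align*}
	\det(I+S)&=m^{m/2}\det\left(I+K+X^\top(I-C)X/m\right)\\
	&\geqslant m^{m/2}(u^\top Cv/m-1)^2.
\end{align*}
By interlacing, all but at most six eigenvalues of $G=I-S^2$ equal $m$, so $\tr G^{-1}\leqslant7$.
Thus $S$ is switching equivalent to some $S_A$ with $s\geqslant m/7$, and \eqref{eq:det} gives the claim.
\end{remark}

\subsection{Order $4t+2$}

Let $S$ be a Seidel matrix of order $n=4t+3$.
By Lemma~\ref{lem:parity}, after conjugating by $\diag((-1)^{\pi_i})$ we may assume that
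\begin{equation}\label{eq:normal}
	G:=I-S^2=(n+1)I-J+4E,
\end{equation}
where $E$ is a symmetric integer matrix with zero diagonal.
The numbers $\pi_i$ now have equal parity, and they are odd because their sum is $\binom n2$.
Hence $\tau=S\one/4$ is an integer vector.
Put
\[
	d=E\one,\qquad T=\|\tau\|^2,\qquad Q=\sum_{i<j}E_{ij}^2,\qquad U=Q-T.
\]
Applying \eqref{eq:normal} to $\one$ gives $d=-S\tau$.
Consequently $|d_i|\leqslant T$ for all $i$, and $\sum_{i<j}E_{ij}=2T$.
In particular $Q\geqslant2T$, so $T\leqslant U$ and $Q\leqslant2U$.

The spectrum of $G$ consists of $1$ together with numbers $n+1+\rho_i$, $1\leqslant i\leqslant(n-1)/2$, each taken twice.
Computing $\tr G$ and $\tr G^2$ from \eqref{eq:normal}, we find
\begin{equation}\label{eq:moments}
	\sum_i\rho_i=0,\qquad\sum_i\rho_i^2=16U.
\end{equation}
The next lemma shows that $U$ is large unless $S\one=0$.

\begin{lemma}\label{lem:gap}
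If $\tau\neq0$ then $n\leqslant2U+8\sqrt U$.
\end{lemma}
\begin{proof}
Put $r=\sqrt U$.
Since $\tau$ lies in the column space of $S$, \eqref{eq:moments} gives
\[
	\|d\|^2=\|S\tau\|^2\geqslant(n-4r)T.
\]
Also $\sum_i|d_i|\leqslant2Q$, so $\|d\|^2\leqslant2QT$.
If $T\leqslant2r$, then $n-4r\leqslant2Q\leqslant2U+4r$ and we are done.

Suppose that $T>2r$.
Let $H=\{i:|d_i|>r\}$ and $h=|H|$.
Since $|e|\leqslant e^2$ and $2|e|\leqslant e^2+1$ for integers $e$, we have
\[
	\sum_{i\in H}|d_i|\leqslant Q+\min\left\{\tbinom h2,Q\right\}\leqslant Q+rh.
\]
In the last step we used $\binom h2\leqslant rh$ if $h\leqslant2r+1$, and $Q\leqslant2r^2\leqslant rh$ otherwise.
It follows that
\[
	\|d\|^2\leqslant r\sum_i|d_i|+T\sum_{i\in H}(|d_i|-r)\leqslant(2r+T)Q.
\]
As $(T-2r)(T-U)\leqslant0$, we conclude that
\[
	n-4r\leqslant(2r+T)(U+T)/T\leqslant2U+4r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
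Here $n=4t+3\geqslant163$, and the claimed bound reads
\[
	2^{n-1}|\det A|\leqslant F:=(n-3)(n+1)^{(n-3)/2}.
\]
Bring $S=S_A$ to the form \eqref{eq:normal}; this changes neither $\det G$ nor $s$.
Since $(1+1/n)^{n-3}\geqslant2-3/n>n^2/(n-3)^2$, we have $n^{(n-1)/2}<F$.
By \eqref{eq:det} we may therefore assume that $s\geqslant2$.

Put $\xi=4\sqrt U/(n+1)$.
For $-1<z\leqslant\xi$ we have $\log(1+z)\leqslant z-z^2/(2+2\xi)$.
With \eqref{eq:moments}, this gives
\begin{equation}\label{eq:loss}
	\sqrt{\det G}\leqslant(n+1)^{(n-1)/2}\exp\left(-\frac{\xi^2}{2+2\xi}\right).
\end{equation}

Suppose that $\tau\neq0$.
Then $16U\geqslant5(n+1)$, since otherwise Lemma~\ref{lem:gap} gives $(3n-5)^2<1280(n+1)$, which is false for $n\geqslant163$.
So $\xi$ is at least $\sqrt{5/(n+1)}$, a number less than $1/5$.
By monotonicity,
\[
	\frac{\xi^2}{2+2\xi}\geqslant\frac{25}{12(n+1)}>\frac2{n-3}>\log\frac{n-1}{n-3}.
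\]
Using $s\leqslant n$ in \eqref{eq:det}, we get
\[
	2^{n-1}|\det A|<\frac{n-2}n\cdot\frac{n-3}{n-1}\,(n+1)^{(n-1)/2}<F.
\]

Suppose instead that $\tau=0$, so that $G\one=\one$.
Let $f=e_1-\one/n$, where $e_1$ is the first standard basis vector.
By Cauchy--Schwarz,
\[
	\frac1s=\frac1n+f^\top G^{-1}f\geqslant\frac1n+\frac{\|f\|^4}{f^\top Gf}=\frac1n+\frac{(1-1/n)^2}{n-1/n}=\frac2{n+1}.
\]
Now \eqref{eq:det} and \eqref{eq:loss} give $2^{n-1}|\det A|\leqslant F$, and equality requires $E=O$.
Conversely, if $E=O$ then $\det G=(n+1)^{n-1}$ and $s=(n+1)/2$, so equality holds.

Thus equality holds precisely when $S_A^2$ is switching equivalent to $J-nI$.
This says that $S_A$ can be bordered to form a conference matrix of order $n+1$.
After negating the new row and column if necessary, that conference matrix is $S_B$ for a doubly regular $B$ containing $A$.
\end{proof}

\section{Completing submatrices of conference matrices}\label{sec:sub}

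This section is devoted to the following two theorems.

\begin{theorem}\label{thm:complete}
Let $n$ be a multiple of $4$, let $1\leqslant k\leqslant7$, and let $S$ be a Seidel matrix of order $n-k\geqslant1$.
The following are equivalent:
\begin{enumerate}[(i)]
	\item $S$ is a principal submatrix of a conference matrix of order $n$;
	\item $M:=(n-1)I+S^2$ is positive semidefinite of rank at most $k$.
\end{enumerate}
In particular, whether (i) holds depends only on $\chi_S$.
\end{theorem}

\begin{theorem}\label{thm:eight}
For every $n=12\cdot2^j$ with $j\geqslant1$, there are two cospectral Seidel matrices of order $n-8$, exactly one of which is a principal submatrix of a conference matrix of order $n$.
Moreover, for each $k\geqslant8$, the equivalence in Theorem~\ref{thm:complete} fails for infinitely many $n$.
\end{theorem}

Theorem~\ref{thm:complete} is a counterpart of Verheiden's theorem~\cite{Verheiden} that $n-7$ orthogonal $\{\pm1\}$-rows of length $n$ extend to a Hadamard matrix, and we take from that work the use of unimodular lattices of rank at most $7$.
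Our problem differs in that columns are missing as well as rows, and the completion must be skew-symmetric.
The idea of letting a conference matrix act on lattices as $\sqrt{1-n}$ appears in Chapman~\cite{Chapman}.

\subsection{Proof for $k\leqslant7$}

If (i) holds then $M=XX^\top$ for a $\{\pm1\}$-matrix $X$ with $k$ columns, and (ii) follows.

For the converse, a \textbf{space} means a finite-dimensional rational vector space with a positive definite rational inner product, and $\Q^n$ has the standard inner product.
The determinant of a space is defined up to squares.
The \textbf{norm} of $v$ is $\langle v,v\rangle$, and a lattice is \textbf{even} if all its norms are even integers.
Besides Witt cancellation, we use the following classical facts; see \cite{CS,OM}.
\begin{enumerate}[(a)]
	\item A space of dimension at least $4$ has vectors of every positive rational norm.
	\item An integral lattice generated by vectors of norm $2$ is an orthogonal sum of root lattices $\rA_j$, $\rD_j$, $\rE_6$, $\rE_7$, $\rE_8$.
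	\item An integral lattice of determinant $1$ and rank $k\leqslant7$ is isometric to $\Z^k$.
	\item All maximal even lattices in a given space belong to one genus, and so have the same determinant (Eichler; see \cite[91:2]{OM}).
\end{enumerate}

\begin{lemma}\label{lem:seven}
Let $W$ be a space of square determinant with a basis $v_1,\dots,v_7$ of vectors of norm $7$ whose inner products are integers congruent to $3$ modulo $4$.
Then $W\cong\Q^7$.
\end{lemma}
\begin{proof}
In $W\perp\Q$, the vectors $r_i=(v_i,1)/2$ have norm $2$ and integer inner products.
So they form a basis of a root lattice $R$ of rank $7$.
The space $W\perp\Q$ has square determinant, so it is the orthogonal sum of $\Q R$ and a line of determinant $\det R$.
If $R$ embeds in $\Q^8$ then $\Q^8$ has the same description, and Witt cancellation gives $W\cong\Q^7$.
It remains to prove that $R$ embeds in $\Q^8$.

The lattices $\rA_7$ and $\rE_7$ lie in $\rE_8\subset\Q^8$.
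Any $R$ whose components are of types $\rA_1$ and $\rD_j$ (including $\rA_3=\rD_3$) also embeds, since $\Q\rD_j\cong\Q^j$ and $\Q(2\rA_1)\cong\Q^2$.
There are fourteen other root lattices of rank $7$.
Nine of them lie in the following well-known sublattices of $\rE_8$:
\begin{gather*}
	\rE_6+\rA_1\subset\rE_6+\rA_2;\qquad \rA_6+\rA_1,\ \rA_5+\rA_2\subset\rA_8;\\
	\rA_5+2\rA_1\subset\rA_5+\rA_2+\rA_1;\qquad \rA_4+\rA_3,\ \rA_4+\rA_2+\rA_1\subset2\rA_4;\\
	\rD_5+\rA_2,\ \rA_3+\rA_2+2\rA_1\subset\rD_5+\rA_3;\qquad 3\rA_2+\rA_1\subset4\rA_2.
\end{gather*}

We show that the last five cannot occur.
The vector $u=(0,2)$ satisfies $\langle u,r_i\rangle=1$ for all $i$ and is not in $\Q R$.
Let $\nu<4$ be the norm of its projection on $\Q R$.
Then $(4-\nu)\det R$ is the Gram determinant of $r_1,\dots,r_7,u$, so it is a square.

The $r_i$ in a component of $R$ form a basis of that component, and $u$ projects to a nonzero vector of its dual.
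Hence a component $\rA_1$ contributes $1/2$ to $\nu$, and a component $\rA_2$ contributes $2/3$ or $2$.
From the norms in the dual lattices, $\rA_3$ contributes a multiple of $1/4$, $\rD_4$ a positive integer, and $\rA_4$ either $4/5$, $6/5$, $2$, or at least $14/5$.
This leaves the following possibilities.
\[
\begin{array}{c|c|c}
	R&\det R&(4-\nu)\det R\\\hline
	\rA_4+3\rA_1&40&68,\ 52,\ 20\\
	\rD_4+\rA_2+\rA_1&24&44,\ 20,\ 12\\
	\rA_3+2\rA_2&36&\pm3\pmod9\\
	2\rA_2+3\rA_1&72&84\\
	\rA_2+5\rA_1&96&80
\end{array}
\]
No entry in the last column is a square.
\end{proof}

Next we complete $S$ over the rationals.
Write $m=n-k$.

\begin{lemma}\label{lem:rational}
Suppose that $S$ satisfies (ii) of Theorem~\ref{thm:complete}.
Then there are a rational skew-symmetric matrix $C$ of order $n$ with $C^2=-(n-1)I$, and orthonormal vectors $e_1,\dots,e_m\in\Q^n$, such that $\langle e_i,Ce_j\rangle=S_{ij}$.
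\end{lemma}
\begin{proof}
Write $M=XX^\top$, where $X$ is real and has $l\leqslant k$ independent columns.
Since $S$ commutes with $M$, we have $SX=-XK$ for some matrix $K$.
As $XKX^\top=-SM$ is skew-symmetric, so is $K$.
From $MX=X((n-1)I+K^2)$ we get $X^\top X=(n-1)I+K^2$.
Therefore
\[
	C=\begin{pmatrix}S&X\\-X^\top&K\end{pmatrix}
\]
satisfies $C^2=-(n-1)I$.
The rows $x_i$ of $X$ span over $\Q$ a space $W_0$ of dimension $l$, and $V=\Q^m\perp W_0=\Q^m+C\Q^m$ is $C$-invariant.
By repeatedly taking orthogonal complements, $V$ splits into invariant planes with orthogonal bases $v,Cv$.
So $\dim V$ is even and $V$ has determinant $(n-1)^{(\dim V)/2}$.

Suppose that $l=k$.
Then $\dim V=n$, and it suffices to show that $W_0\cong\Q^k$.
Since $4\mid n$, the determinant of $W_0$ is a square.
The $x_i$ have norm $k$, and Lemma~\ref{lem:parity} gives $\langle x_i,x_j\rangle\equiv k+2(\pi_i+\pi_j)\pmod4$.
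For $\varepsilon\in\{\pm1\}^{7-k}$ with $\pi(\varepsilon)$ negative entries, consider the vectors
\[
	(-1)^{\pi_i+\pi(\varepsilon)}(x_i,\varepsilon).
\]
They span $W_0\perp\Q^{7-k}$, have norm $7$, and have inner products congruent to $3$ modulo $4$.
Lemma~\ref{lem:seven} and Witt cancellation give $W_0\cong\Q^k$.

Suppose that $l<k$, so that $\dim V\leqslant n-2$.
There is a rational skew-symmetric matrix $C_0$ of order $n$ with $C_0^2=-(n-1)I$.
Indeed, take a direct sum of copies of left multiplication by a pure integral quaternion of norm $n-1$ if $n\equiv4\pmod8$ (by the three-square theorem), or by a pure integral octonion of norm $n-1$ if $8\mid n$.
Embed the planes of $V$ in $\Q^n$ one at a time, sending $v,Cv$ to $w,C_0w$, where $w$ has the norm of $v$ and is orthogonal to the planes already embedded.
This is possible by (a), since at each step the available complement is $C_0$-invariant of dimension at least $4$.
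Then $C_0$ and the image of the standard basis of $\Q^m$ are as required.
\end{proof}

It remains to find an orthonormal basis in which $C$ is a Seidel matrix.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Assume (ii), take $C$ and $e_1,\dots,e_m$ from Lemma~\ref{lem:rational}, and put $\omega=(I+C)/2$.
Then $\omega^\top=I-\omega$, $\omega^2=\omega-(n/4)I$, and
\begin{equation}\label{eq:norm}
	\|av+b\omega v\|^2=(a^2+ab+b^2n/4)\|v\|^2\qquad(a,b\in\Z,\ v\in\Q^n).
\end{equation}
Let $D$ be the set of integer combinations of $e_1,\dots,e_m$ with even coefficient sum.
Call a lattice $N\subset\Q^n$ \textbf{admissible} if it is even, $D\subseteq N$, $\omega N\subseteq N$, and $\langle N,e_1\rangle\subseteq\Z$.

Since $I+S\equiv J\pmod2$, we have $\langle e_i,\omega D\rangle\subseteq\Z$ for all $i$.
Together with \eqref{eq:norm}, this shows that $D+\omega D$ is admissible.
Adding $q(\Z^n+\omega\Z^n)$ for a sufficiently divisible integer $q$ gives an admissible lattice of rank $n$.
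Choose an admissible $N$ of rank $n$ with least determinant.
We claim that $\det N=4$.

The vectors $h_1=e_1$ and $h_2=\omega e_1$ belong to the dual $N^*$, and $2h_1,2h_2\in N$.
In a second copy of $\Q^n$, the vectors $g_1=(1,0,\dots,0)^\top$ and $g_2=\one/2$ generate $\rD_n^*/\rD_n\cong(\Z/2)^2$, and they have the same Gram matrix as $h_1,h_2$.
Hence
\[
	\Gamma=(N\perp\rD_n)+\Z(h_1,g_1)+\Z(h_2,g_2)
\]
is an even lattice in $\Q^{2n}$ of determinant $(\det N)/4$.

Let $(v,g)$ belong to an even lattice containing $\Gamma$.
Then $g\in\rD_n^*$, so after subtracting an element of $\Gamma$ we may assume that $g=0$.
Now $v$ has even norm and has integer inner products with $N$, $e_1$, and $\omega e_1$.
By \eqref{eq:norm} and $\omega^\top=I-\omega$, the lattice $N+\Z v+\Z\omega v$ is admissible, so $v\in N$.
Thus $\Gamma$ is a maximal even lattice.
Since $8\mid2n$, the space $\Q^{2n}$ contains the even unimodular lattice $\rD_{2n}^+$.
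By (d) we have $\det\Gamma=1$, which proves the claim.

Consequently $L=N+\Z e_1$ is an integral lattice of determinant $1$, and $N$ is its set of vectors of even norm.
The unit vectors $e_1,\dots,e_m$ lie in $L$ and span an orthogonal summand.
By (c), they extend to an orthonormal basis $e_1,\dots,e_n$ of $L$.
All differences $e_i-e_1$ lie in $N$, so
\[
	\langle e_i,\omega e_j\rangle=\langle e_1,\omega e_1\rangle+\langle e_i-e_1,\omega e_1\rangle+\langle e_i,\omega(e_j-e_1)\rangle\in\tfrac12+\Z.
\]
In this basis, therefore, $I+C$ has odd integer entries.
Its columns have norm $n$, so all entries are $\pm1$.
Hence the matrix of $C$ in this basis is a conference matrix with leading principal submatrix $S$.
\end{proof}

\subsection{Counterexamples for $k\geqslant8$}

We use one consequence of Jacobi's identity for complementary minors.
Let $C$ be a real skew-symmetric matrix with $C^2=-qI$, so that $(xI-C)^{-1}=(xI+C)/(x^2+q)$.
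If $C_1$ and $C_2$ are the compressions of $C$ to a subspace and to its orthogonal complement, then
\begin{equation}\label{eq:jacobi}
	\chi_{C_1}(x)=\chi_C(x)\det\left(\frac{xI+C_2}{x^2+q}\right).
\end{equation}
In particular, the spectrum of either compression determines that of the other.

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Identify a quaternion with its real $4\times4$ matrix of left multiplication, so that conjugation is transposition.
The matrix
\[
	\Sigma=\begin{pmatrix}
		\qi+\qj+\qk&1-\qi-\qj+\qk&1-\qi+\qj+\qk\\
		-1-\qi-\qj+\qk&-\qi-\qj+\qk&-1+\qi+\qj-\qk\\
		-1-\qi+\qj+\qk&1+\qi+\qj-\qk&-\qi+\qj-\qk
	\end{pmatrix}
\]
is a Seidel matrix of order $12$.
Multiplying out gives $\Sigma^2=-11I$, and the nine entries sum to $3(-\qi+\qj+\qk)$.

Put $h=1+\qi+\qj+\qk$ and let $Y=(h\ h\ h)$, a $4\times12$ matrix with entries $\pm1$.
Let $H=I+\Sigma$ and $V=YH^\top/12$.
Then $VV^\top=I_4$, $VH=Y$, and
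\[
	Z:=V\Sigma V^\top=\tfrac1{12}Y\Sigma Y^\top=\tfrac14h(-\qi+\qj+\qk)\overline h=\qi-\qj+\qk.
\]

Apply the standard doubling
\[
	C\longmapsto\begin{pmatrix}C&C+I\\C-I&-C\end{pmatrix}
\]
$j$ times to $\Sigma$.
The result is a conference matrix $C$ of order $n$ whose first twelve rows are $(\Sigma\ H\ \cdots\ H)$.
Let $V_0=(I_4\ O)$ be of size $4\times12$, and put
\[
	P=\diag(V,I_{n-12}),\qquad P_0=\diag(V_0,I_{n-12}).
\]
Then $S_0=P_0CP_0^\top$ is a principal submatrix of $C$ of order $n-8$.
The matrix $S=PCP^\top$ is also a Seidel matrix, since its first four rows are $(Z\ Y\ \cdots\ Y)$.

Both $Z$ and $V_0\Sigma V_0^\top$ have characteristic polynomial $(x^2+3)^2$.
By \eqref{eq:jacobi} for $\Sigma$, the compressions of $\Sigma$ to $\ker V$ and $\ker V_0$ are cospectral.
These are also the compressions of $C$ to $\ker P$ and $\ker P_0$, so \eqref{eq:jacobi} for $C$ gives $\chi_S=\chi_{S_0}$.

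We have $M=(n-1)I+S^2=PC(I-P^\top P)C^\top P^\top$.
Its principal submatrix on the indices $5,\dots,16$ is
\[
	H^\top(I-V^\top V)H=12I-Y^\top Y=(12I_3-4J_3)\otimes I_4.
\]
Thus $z^\top Mz=0$, where $z$ is the indicator vector of $\{5,9,13\}$.
On the other hand, if $X$ is a $\{\pm1\}$-matrix with $k$ columns, then $X^\top z$ has odd entries and
\begin{equation}\label{eq:odd}
	z^\top XX^\top z\geqslant k.
\end{equation}
Hence $S$ is not a principal submatrix of a conference matrix of order $n$.

Finally let $k>8$.
Since $\|Sz\|^2=3(n-1)$, at most $n/3$ entries of $Sz$ are $\pm3$.
For large $n$ we can therefore delete $k-8$ indices outside $\{5,9,13\}$ at which $Sz$ equals $\pm1$.
Let $S_1$ be the resulting Seidel matrix of order $n-k$.
Then $M_1=(n-1)I+S_1^2$ is a principal submatrix of $M$ plus one term $ww^\top$ for each deleted column $w$.
So $M_1$ is positive semidefinite of rank at most $k$, while $z^\top M_1z=k-8$.
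By \eqref{eq:odd}, the matrix $S_1$ satisfies (ii) of Theorem~\ref{thm:complete} but not (i).
\end{proof}

\end{document}
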